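# A Khintchine-type recurrence theorem for meromorphic correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Londhe proved a Poincaré recurrence theorem for meromorphic correspondences and invariant measures that do not charge pluripolar sets. We remove the pluripolarity hypothesis and show that the return times have a positive natural density. For the Dinh–Sibony measure $\mu$ we then determine the exact rate of recurrence. For an arbitrary sequence $r_n$, a typical orbit starting at a point $x$ of a Borel set $E$ lies in $E\cap B(x,r_n)$ at infinitely many times $n$ if and only if $\sum\mu(B(x,r_n))=\infty$. For finitely generated holomorphic semigroups of $\mathbb{CP}^k$, including single endomorphisms, we count the returns to $B(x,r_n)$ with an essentially square-root error.

## 1. Introduction

### 1.1. Setting

Let $X$ be a connected compact complex manifold of dimension $k$. A meromorphic correspondence $F$ on $X$ is given by a graph $\Gamma=\sum m_i\Gamma_i$. Here the $m_i$ are positive integers, and the $\Gamma_i\subset X\times X$ are irreducible $k$-dimensional subvarieties projecting onto both factors. We write $y\in F(x)$, or $x\in F^\dagger(y)$, when $(x,y)\in|\Gamma|=\bigcup\Gamma_i$. The graph $\Gamma^n$ of $F^n$ is obtained by composing over a Zariski-open set and taking the closure. Thus $F^n(x)$ can be smaller than $F(\cdots F(x)\cdots)$. See [DS1, L1] for this formalism.

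Let $I_2$ be the proper analytic set of points $y$ for which $F^\dagger(y)$ is infinite. For $y\notin I_2$, this fibre has $d_t$ points counted with multiplicity, and we put
$$\Lambda\phi(y)=\frac1{d_t}\sum_{x\in F^\dagger(y)}\phi(x).$$
On $I_2$ we put $\Lambda\phi=0$. A Borel probability measure $\mu$ is *$F^*$-invariant*, in the sense of [L1], if $\mu(\Lambda\phi)=\mu(\phi)$ for all continuous $\phi$, and hence for all bounded Borel $\phi$.

Taking $\phi=1$ gives $\mu(I_2)=0$. By Kolmogorov's extension theorem, there is a stationary process $(x_n)_{n\in\mathbb Z}$, with each $x_n$ of law $\mu$, such that
$$\mathbf E[\phi(x_n)\mid x_{n+1},x_{n+2},\dots]=\Lambda\phi(x_{n+1}).\tag{1}$$
Almost surely $x_{n+1}\in F(x_n)\setminus I_2$ for all $n$. An almost sure statement about this process gives, for $\mu$-almost every $x$, a single orbit starting at $x$ with the stated property.

Suppose now that $(X,\omega)$ is Kähler, with $\lambda=\omega^k$ of mass one, and that
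$$d_{k-1}:=\lim_n\Big(\int_X (F^n)^*\omega^{k-1}\wedge\omega\Big)^{1/n}<d_t.\tag{DS}$$
Dinh and Sibony [DS1] proved that $d_t^{-n}(F^n)^*\lambda$ converges weakly to an $F^*$-invariant probability measure. This *Dinh–Sibony measure* charges no pluripolar set, and in particular no proper analytic set. If $F$ is a map, its process is simply $x_n=F^n(x_0)$ for $n\geq0$.

We write $d(x,y)$ for the Riemannian distance and $B(x,r)$ for the open ball.

### 1.2. Previous results

Londhe [L1, Theorem 1.3] proved the following. If $\mu$ is $F^*$-invariant and charges no pluripolar set, and $E$ is Borel, then almost every $x\in E$ satisfies $F^n(x)\cap E\neq\emptyset$ infinitely often. He applied this to Dinh–Sibony measures, and obtained returns along a single orbit for holomorphic semigroups.

Later work on holomorphic correspondences gives ergodicity and a Birkhoff-type theorem [L2], mixing [TSe], and a Kac inequality on the Riemann sphere [TSr]. Qualitative recurrence and orbit-space measures for closed relations, with set-theoretic iterates, go back to [AFL, MA].

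For maps, much more is known about rates.

* Boshernitzan's theorem [Bo] gives $\liminf n^{1/(2k)}d(x,f^nx)<\infty$ almost everywhere, for any invariant probability measure on $X$. The results of [BS, Sa] relate recurrence exponents to local dimensions.
* A zero–one law holds for a class of expanding conformal systems with Ahlfors regular measures [HLSW]. Counting theorems hold for certain maps with absolutely continuous measures [LLSV, He].
* For non-uniform measures, the series $\sum_n\mu\{x:d(x,f^nx)<r_n\}$ does not decide recurrence [ABB].
* Persson and Rodriguez Sponheimer [PR] count returns to balls of prescribed *measure*, under multiple mixing, thin annuli and short return hypotheses. Huang, Li and Velani [HLV] obtain such a count for Gibbs measures on self-conformal sets, with an essentially square-root error. They single out the count with prescribed *radii* as a desirable goal.

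### 1.3. New results

**Theorem A.** *Let $\mu$ be any $F^*$-invariant probability measure on a compact complex manifold, and let $E$ be Borel.*

*(a) Almost surely, $x_n\in F^n(x_0)$ for all $n\ge1$. Almost surely on $\{x_0\in E\}$, the set $\{n\geq 1:x_n\in E\}$ has positive density.*

*(b) For $\mu$-almost every $x$, the limit*
$$\delta_E(x)=\lim_{N\to\infty}\frac1N\#\{1\le n\le N:F^n(x)\cap E\neq\emptyset\}$$
*exists. It is positive almost everywhere on $E$, and $\int\delta_E\,d\mu=\lim_n\mu((F^n)^\dagger(E))\ge\mu(E)$.*

This contains Londhe's theorem. The main results are the next three. In them, $(r_n)_{n\ge1}$ is an **arbitrary** sequence of non-negative numbers.

**Theorem B (zero–one law).** *Assume (DS), and let $\mu$ be the Dinh–Sibony measure. The series $\sum_n\mu(B(x,r_n))$ either converges for almost every $x$ or diverges for almost every $x$.*

*(a) Suppose it converges. Then almost surely, for every $c>0$, only finitely many $n$ satisfy $d(x_0,x_n)<cr_n$.*

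*(b) Suppose it diverges, and let $E$ be Borel. Then almost surely on $\{x_0\in E\}$, for every $c>0$, infinitely many $n$ satisfy*
$$x_n\in F^n(x_0)\cap E\cap B(x_0,cr_n).$$

*Case (b) occurs whenever $\sum r_n^{2k}=\infty$.*

For example, given any integers $0<n_1<n_2<\cdots$, almost every $x\in E$ satisfies
$$\liminf_{l\to\infty}\,(l\log l)^{1/(2k)}\,d\big(x,\,E\cap F^{n_l}(x)\big)=0 .$$

Part (a) must be stated for typical orbits rather than for the sets $F^n(x)$. For the correspondence $w^2=z^3$, the measure $\mu$ is arc length on the unit circle, and there $d(z,F^n(z))=O(2^{-n})$.

To count returns, we use a cut-off $\chi:[0,\infty)\to[0,1]$ of one of two kinds.

* **(L)** $\chi$ is Lipschitz and non-increasing, equals $1$ near $0$, and vanishes on $[1,\infty)$.
* **(I)** $\chi=1_{[0,1)}$, and there are $C>0$ and $\beta\in(0,1]$ such that
$$(\mu\otimes\mu)\{(x,y):|d(x,y)-r|\le\eta\}\le C\eta^\beta\qquad(r\ge0,\ \eta>0).\tag{TA}$$

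Put $K_n(x,y)=\chi(d(x,y)/r_n)$, with $K_n=0$ if $r_n=0$. Let
$$p_n(x)=\int K_n(x,y)\,d\mu(y),\qquad \Phi_N=\sum_{n\le N}p_n,\qquad \Delta_\delta(t)=1+t^{1/2}\log^{3/2+\delta}(2+t).$$

**Theorem C (counting).** *Assume (DS), let $\mu$ be the Dinh–Sibony measure, and assume (L) or (I). For every $\delta>0$, almost surely,*
$$\sum_{n\le N}K_n(x_0,x_n)=\Phi_N(x_0)+O\big(\Delta_\delta(\Phi_N(x_0))\big).$$
*The implied constant may depend on the orbit, but not on $N$.*

**Theorem D (semigroups).** *Let $F$ be the sum of the graphs of finitely many non-constant holomorphic self-maps of $\mathbb{CP}^k$, at least one of degree $\ge2$. Its Dinh–Sibony measure satisfies (TA) for the Fubini–Study distance. Consequently, for every $\delta>0$, almost surely,*
$$\#\{n\le N:d(x_0,x_n)<r_n\}=\sum_{n\le N}\mu(B(x_0,r_n))+O\Big(\Delta_\delta\Big(\sum_{n\le N}\mu(B(x_0,r_n))\Big)\Big).$$

Theorems B and D assume no hyperbolicity, conformality, doubling, thin annuli or short return condition, and no monotonicity of the radii. To my knowledge, they are new even for the measure of maximal entropy of a general rational map of the sphere. For general meromorphic correspondences I do not prove the count with the sharp cut-off. There the unconditional results are Theorem B and case (L) of Theorem C.

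**Method and credits.** We use the complex Sobolev seminorm of Dinh and Sibony [DS2]. Lemma 2 is their estimate, adapted to correspondences (see also [Vu]). The key point is that bump functions have bounded seminorm at *every* scale. Combined with a partition of unity adapted to $\mu$, this makes all errors independent of the radii.

The centre-dependent main term is suggested by [He, HLV]. The use of weak doubling follows [BS], and excluding short returns by rapid mixing follows [Sa]. We also use the Gál–Koksma dyadic argument [Ha, Lemma 1.5] and the Kővári–Sós–Turán convexity argument.

## 2. Proof of Theorem A

Let $F^0$ be the identity. We first show that
$$y\in F(x)\setminus I_2\quad\Longrightarrow\quad F^n(y)\subset F^{n+1}(x)\qquad(n\ge0).\tag{2}$$

By the definition of $F^n\circ F$, there is a dense Zariski-open set $\Omega$ such that $|\Gamma^{n+1}|$ is the closure of $\{(x',z'):x'\in\Omega,\ z'\in F^n(F(x'))\}$. The set $S=F(X\setminus\Omega)$ is analytic of dimension less than $k$.

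Let $z\in F^n(y)$. Every component of $\Gamma^n$ projects onto the first factor, so there are points $(y_l,z_l)\in|\Gamma^n|$ tending to $(y,z)$ with $y_l\notin S$. Over $X\setminus I_2$, the second projection of $|\Gamma|$ has finite fibres, and hence is open by Remmert's theorem. So for large $l$ there are $u_l\in F^\dagger(y_l)$ with $u_l\to x$. Since $y_l\notin S$, we have $u_l\in\Omega$. Thus $(u_l,z_l)\in|\Gamma^{n+1}|$, and (2) follows in the limit.

By (2), almost surely
$$\{x_0\}\subset F(x_{-1})\subset F^2(x_{-2})\subset\cdots.\tag{3}$$
Stationarity gives $x_n\in F^n(x_0)$. Let $\sigma$ be the shift and $\mathcal I$ its invariant $\sigma$-algebra. By Birkhoff's theorem, $\{n\geq 1:x_n\in E\}$ has density $\mathbf E[1_E(x_0)\mid\mathcal I]$. This is positive almost surely on $\{x_0\in E\}$, which proves (a).

The sets $E_n=(F^n)^\dagger(E)$ are projections of Borel sets, so they are universally measurable, as observed in [L1]. By (3), the variables $g_n=1_{E_n}(x_{-n})$ increase almost surely to a limit $g$. For $n\ge m$,
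$$g_m\circ\sigma^n\le g_n\circ\sigma^n=1_{E_n}(x_0)\le g\circ\sigma^n .$$
Apply Birkhoff's theorem to $g_m$ and $g$, and let $m\to\infty$. This gives
$$\delta_E(x_0)=\mathbf E[g\mid\mathcal I]\ge\mathbf E[1_E(x_0)\mid\mathcal I].$$
Since $\mathbf Eg=\lim\mu(E_n)$, part (b) follows. ∎

From now on we assume (DS), and $\mu$ is the Dinh–Sibony measure. The letter $C$ denotes positive constants depending only on $X,\omega,F,\chi$ and the constants in (TA). We put $h(t)=\min(1,\max(0,t))$.

## 3. Measures of balls

The Besicovitch covering theorem holds for small balls in a compact Riemannian manifold [Fe, §§2.8–2.9]. Also, for fixed $r>0$, the function $\mu(B(x,r))$ is bounded below on $\operatorname{supp}\mu$. We use three standard consequences.

* **(G1)** For Borel $E$ and almost every $x\in E$, we have $\mu(E\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$.
* **(G2)** The maximal operator $\mathcal Mg(x)=\sup_{r>0}\mu(B(x,r))^{-1}\int_{B(x,r)}|g|\,d\mu$ is bounded on $L^2(\mu)$.
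* **(G3)** For almost every $x$, there is $c(x)>0$ such that $\mu(B(x,r))\ge c(x)\min(1,r)^{2k}$ for all $r$.

Property (G3) holds because the derivative of $\lambda$ with respect to $\mu$ is finite $\mu$-almost everywhere. It gives the last sentence of Theorem B.

**Lemma 1.** *(a) For $L\ge1$ and $r>0$, we have $\displaystyle\int\frac{\mu(B(x,Lr))}{\mu(B(x,r))}\,d\mu(x)\le C_L$.*

*(b) For almost every $x$, the convergence of $\sum_n\mu(B(x,cr_n))$ does not depend on $c>0$.*

*Proof.* Partition $X$ into the Voronoi cells $Q$ of a maximal $r/3$-separated set. They have diameter less than $r$. Write $Q\sim Q'$ if $d(Q,Q')<Lr$. By volume comparison, each cell has at most $C_L$ neighbours. The integral in (a) is therefore at most $\sum_{Q\sim Q'}\mu(Q')\le C_L$.

Taking $L=2$, we also get, for every finite measure $\nu$,
$$\int\nu(B(x,2r))\,d\nu\le\sum_{Q\sim Q'}\nu(Q)\nu(Q')\le C\sum_Q\nu(Q)^2\le C\int\nu(B(x,r))\,d\nu.\tag{4}$$

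If $r_n\not\to0$, all the series in (b) diverge on $\operatorname{supp}\mu$. Suppose $r_n\to0$. Let $A=\{x:\sum\mu(B(x,cr_n))\le M\}$ and $\nu=\mu|_A$. Summing (4) shows that $\sum\mu(A\cap B(x,2cr_n))<\infty$ almost everywhere on $A$. By (G1), $\sum\mu(B(x,2cr_n))<\infty$ almost everywhere on $A$. Now let $M$ range over the positive integers and $c$ over $2^{\mathbb Z}$. ∎

## 4. Mixing uniformly over scales

Let $\mathcal W$ be the space of bounded real Borel functions $\phi$ with the following property. There is a positive closed $(1,1)$-current $T$ on $X$ such that, outside some proper analytic set, $\phi$ is locally Lipschitz and
$$i\partial\phi\wedge\bar\partial\phi\le T .$$
Write $\|T\|=\int T\wedge\omega^{k-1}$. Define $[\phi]=\inf\|T\|^{1/2}$, the infimum over all such $T$, and put $\|\phi\|=\|\phi\|_\infty+[\phi]$.

The Cauchy–Schwarz inequality and the chain rule show that $[\cdot]$ is a seminorm and that
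$$[\phi\psi]\le\|\phi\|_\infty[\psi]+\|\psi\|_\infty[\phi],\qquad [\,|\phi|\,]\le[\phi],\qquad[h\circ\phi]\le[\phi],\qquad[\phi]\le C\operatorname{Lip}(\phi).$$
In particular, $\|\cdot\|$ is submultiplicative.

**Lemma 2.** *There is $\theta\in(0,1)$ such that, for $\phi\in\mathcal W$ and $n\ge0$, each of*
$$[\Lambda^n\phi],\qquad|\lambda(\Lambda^n\phi)-\mu(\phi)|,\qquad\|\Lambda^n\phi-\mu(\phi)\|_{L^1(\mu)}$$
*is at most $C\theta^n[\phi]$.*

*Proof.* Choose $\theta<1$ with $\theta^2d_t>d_{k-1}$, and let $T$ be a current as above for $\phi$. Desingularize $\Gamma^n$, repeating components according to multiplicity, and let $\pi_1,\pi_2$ be the projections to $X$. Since $\pi_1$ is dominant on each component, $T_n=(\pi_2)_*\pi_1^*T$ is a well-defined positive closed current.

The current $T$ is cohomologous to a smooth real $(1,1)$-form $\alpha\le C\|T\|\omega$. Hence
$$\|T_n\|=\int\pi_1^*\alpha\wedge\pi_2^*\omega^{k-1}\le C\|T\|\int_X\omega\wedge(F^n)^*\omega^{k-1}\le C\|T\|(\theta^2d_t)^n .$$
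Outside a proper analytic set, $\Lambda^n\phi$ is locally the average of $\phi\circ\gamma$ over $d_t^n$ biholomorphic branches $\gamma$ of $(F^n)^\dagger$, all avoiding the exceptional set of $\phi$. There, Cauchy–Schwarz gives $i\partial\Lambda^n\phi\wedge\bar\partial\Lambda^n\phi\le d_t^{-n}T_n$. This proves the first bound.

Proper analytic sets are removable for $W^{1,2}$. So the Poincaré inequality gives $\|\psi-\lambda(\psi)\|_{L^1(\lambda)}\le C[\psi]$ for $\psi\in\mathcal W$.

Let $\nu$ be the normalized restriction of $\lambda$ to a small ball near whose closure all branches of $F^\dagger$ are biholomorphic. Both $\nu$ and the measure $\psi\mapsto\nu(\Lambda\psi)$ are probability measures with bounded density. Hence
$$|\lambda(\Lambda\psi)-\lambda(\psi)|\le|\lambda(\Lambda\psi)-\nu(\Lambda\psi)|+|\nu(\Lambda\psi)-\lambda(\psi)|\le C[\Lambda\psi]+C[\psi]\le C[\psi].$$

The function $\phi$ is bounded and continuous $\mu$-almost everywhere, so weak convergence gives $\lambda(\Lambda^n\phi)\to\mu(\phi)$. Summing the last inequality over $\psi=\Lambda^n\phi$ gives $|\mu(\phi)-\lambda(\phi)|\le C[\phi]$. Applying this to $|\phi-\lambda(\phi)|$ gives $\|\phi-\mu(\phi)\|_{L^1(\mu)}\le C[\phi]$. Finally, replace $\phi$ by $\Lambda^n\phi$ in these two inequalities. ∎

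By (1) and Lemma 2, for bounded Borel $\psi$ and $j\ge0$,
$$|\operatorname{Cov}(\phi(x_0),\psi(x_j))|\le C\theta^j[\phi]\,\|\psi\|_\infty.\tag{5}$$

**Lemma 3.** *(a) If $\phi$ is $(L/r)$-Lipschitz and vanishes outside $B(z,r)$, then $[\phi]\le CL$.*

*(b) For all $z\in X$ and integers $l\ge1$, we have $\mu(B(z,2^{-l}))\le Cl^{-1/2}$.*

*Proof.* (a) It suffices to find a positive closed form $T$, of mass at most $C$, with $T\ge r^{-2}\omega$ on $B(z,r)$. For $r$ bounded below, take a multiple of $\omega$. For small $r$, take coordinates $w$ centred at $z$, translated from a fixed finite atlas, and a fixed cut-off $\zeta(w)$ equal to $1$ near $0$. Then
$$T=C\Big(C\omega+i\partial\bar\partial\big(\zeta\log(|w|^2+r^2)\big)\Big)$$
works. Indeed, the terms involving derivatives of $\zeta$ are bounded uniformly in $r$, and
$$i\partial\bar\partial\log(|w|^2+r^2)\ge r^2(|w|^2+r^2)^{-2}\,i\partial\bar\partial|w|^2.$$

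(b) Let $\phi=l^{-1}\sum_{j=1}^l h(2-2^jd(z,\cdot))$. The gradients of the summands have disjoint supports up to null sets, so (a) gives $[\phi]^2\le C/l$. Also $\lambda(\phi)\le C/l$, and $\phi=1$ on $B(z,2^{-l})$. Apply Lemma 2 with $n=0$. ∎

Call a kernel *decomposable* if it is a finite sum $K(x,y)=\sum a_i(x)b_i(y)$ with $a_i,b_i\in\mathcal W$. Let $\|K\|_\otimes$ be the infimum of $\sum\|a_i\|\|b_i\|$ over such representations.

**Lemma 4.** *Let $K,K'$ be decomposable, let $v$ be Borel with $|v|\le1$, and let $1\le m\le n$. Then*
$$\Big|\mathbf E[K(x_0,x_n)v(x_n)]-\iint K(z,y)v(y)\,d\mu(y)\,d\mu(z)\Big|\le C\theta^n\|K\|_\otimes,\tag{6}$$
$$\Big|\mathbf E[K(x_0,x_m)K'(x_0,x_n)]-\int\mathbf E[K(z,x_m)K'(z,x_n)]\,d\mu(z)\Big|\le C\theta^m\|K\|_\otimes\|K'\|_\otimes.\tag{7}$$
*If $\int K'(z,y)\,d\mu(y)=0$ for all $z$, then also*
$$\big|\mathbf E[K(x_0,x_m)K'(x_0,x_n)]\big|\le C\theta^{n-m}\|K\|_\otimes\|K'\|_\otimes.\tag{8}$$

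*Proof.* By (1), the conditional expectation of $a(x_0)$ given $x_m,x_{m+1},\dots$ is $\Lambda^ma(x_m)$. Expanding the kernels and applying Lemma 2 gives (6) and (7).

For (8), a term of the expansion is
$$\mathbf E[(aa')(x_0)b(x_m)b'(x_n)]=\mu\big(b'\,\Lambda^{n-m}(b\,\Lambda^m(aa'))\big).$$
Since $\|b\,\Lambda^m(aa')\|\le C\|a\|\|a'\|\|b\|$, this equals
$$\mathbf E[(aa')(x_0)b(x_m)]\,\mu(b')+O\big(\theta^{n-m}\|a\|\|b\|\|a'\|\|b'\|\big).$$
The main terms sum to zero by the hypothesis on $K'$. ∎

## 5. Approximation of kernels and short returns

For $0<\epsilon\le10^{-2}$, put
$$\rho_\epsilon(x)=\sup\{r:\mu(B(x,r))\le\epsilon\}.$$
This function is $1$-Lipschitz, and $\mu(B(x,\rho_\epsilon(x)))\le\epsilon$. By Lemma 3(b),
$$2^{-C\epsilon^{-2}}\le\rho_\epsilon\le\operatorname{diam}X.\tag{9}$$

Say that $(x',y')$ is *$\epsilon$-near* $(x,y)$ if $d(x,x')\le5\epsilon\rho_\epsilon(x)$ and $d(y,y')\le5\epsilon\rho_\epsilon(y)$. In that case
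$$|d(x',y')-d(x,y)|\le5\epsilon\big(2\rho_\epsilon(x)+d(x,y)\big).\tag{10}$$

**Lemma 5.** *For every $K:X^2\to[0,1]$, there are decomposable kernels $0\le K^-\le K\le K^+\le1$ with $\|K^\pm\|_\otimes\le C\epsilon^{-C}$. The values $K^\pm(x,y)$ lie between the infimum and the supremum of $K$ over the pairs $\epsilon$-near $(x,y)$.*

*Proof.* Write $\rho=\rho_\epsilon$. Choose a maximal disjoint family of balls $B(z_i,\epsilon\rho(z_i)/4)$, $1\le i\le\ell$. By maximality and the Lipschitz property of $\rho$, the balls $B(z_i,\epsilon\rho(z_i))$ cover $X$.

To bound $\ell$, consider the centres with $s\le\rho(z_i)<2s$. A maximal $4s$-separated subset of them has at most $1/\epsilon$ points, because the balls of radius $2s$ about these points are disjoint and have measure greater than $\epsilon$. By volume comparison, a ball of radius $4s$ contains at most $C\epsilon^{-2k}$ of the centres considered. By (9), at most $C\epsilon^{-2}$ dyadic values of $s$ occur. Thus $\ell\le C\epsilon^{-2k-3}$.

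Put
$$u_i=h\Big(2-\frac{d(z_i,\cdot)}{\epsilon\rho(z_i)}\Big),\qquad\psi_i=u_i\prod_{j<i}(1-u_j),\qquad U_i=B(z_i,2\epsilon\rho(z_i)).$$
The $\psi_i$ form a partition of unity, and $\psi_i=0$ outside $U_i$. Lemma 3(a) gives $\|\psi_i\|\le C\ell$. For $x,x'\in U_i$, we have $d(x,x')\le4\epsilon\rho(z_i)\le5\epsilon\rho(x)$. Define
$$K^+(x,y)=\sum_{i,j}\psi_i(x)\psi_j(y)\sup_{U_i\times U_j}K,$$
and define $K^-$ in the same way with infima. Then $\|K^\pm\|_\otimes\le C\ell^4$, and the other assertions are immediate. ∎

In case (L), set $\beta=1$.

**Lemma 6.** *For $K=K_n$, the kernels of Lemma 5 satisfy $\iint(K^+-K^-)\,d\mu\,d\mu\le C\epsilon^\beta$, uniformly in $r_n$.*

*Proof.* We may assume $r_n>0$. In case (I), (10) shows that $K^+=K^-$ unless $|d(x,y)-r_n|\le C\epsilon$. Now apply (TA).

In case (L), the pairs with $d(x,y)<\rho_\epsilon(x)$ have measure at most $\epsilon$. For any other pair, put $t=d(x,y)$. By (10), an $\epsilon$-near pair has distance $t'$ with $|t'-t|\le15\epsilon t$. If $t\ge2r_n$, then $K$ vanishes at both pairs. Otherwise its two values differ by at most $30\operatorname{Lip}(\chi)\epsilon$. ∎

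For $j\in\mathbb Z$, put
$$\epsilon_j=10^{-2}(1+|j|)^{-4},\qquad A_j=\{d(x_0,x_j)\le\tfrac12\rho_{\epsilon_j}(x_0)\}.$$

**Lemma 7.** *The function $g$ defined by $g(x_0)=\mathbf E\big[\sum_{j\in\mathbb Z}1_{A_j}\mid x_0\big]$ belongs to $L^2(\mu)$.*

*Proof.* Let $j\ne0$. Apply Lemma 5, with $\epsilon=\epsilon_j$, to the indicator $K$ of $\{d(x,y)\le\rho_\epsilon(x)/2\}$. If $K^+(x,y)>0$, some $\epsilon$-near pair satisfies
$$d(x',y')\le\tfrac12\rho_\epsilon(x')\le0.525\,\rho_\epsilon(x).$$
By (10), this forces $d(x,y)<\rho_\epsilon(x)$. Hence $\iint K^+\,d\mu\,d\mu\le\epsilon_j$.

By (6), with the variables interchanged when $j<0$,
$$\mathbf P(A_j)\le\epsilon_j+C\epsilon_j^{-C}\theta^{|j|}\le C(1+|j|)^{-4}.$$
Therefore $\|\sum_j1_{A_j}\|_{L^2}\le\sum_j\mathbf P(A_j)^{1/2}<\infty$. ∎

We now estimate covariances with the centre $z$ held fixed. Put $\xi_n=\min(1,r_n)^{2k}$ and
$$c_{mn}(z)=\operatorname{Cov}\big(K_m(z,x_m),K_n(z,x_n)\big),\qquad e_m(z)=\sum_{n:\,r_n\le r_m}\max(c_{mn}(z),0).$$
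Fix $\kappa\in(0,1)$ such that $\chi=1$ on $[0,\kappa]$. Then $p_m(z)\ge\mu(B(z,\kappa r_m))$.

**Lemma 8.** *There are non-negative functions $G$ and $e_m'$, with $\mu(G)\le C$ and $\mu(e'_m)\le C\xi_m$, such that $e_m\le Gp_m+e_m'$ almost everywhere.*

*Proof.* We may assume $r=r_m>0$ and $z\in\operatorname{supp}\mu$. Put $q=\mu(B(z,5r))$. For a term of $e_m(z)$, write $j=n-m$. Call the term *short* if $q\le\epsilon_j$, and *long* otherwise.

*Short terms.* Suppose $x_0,x_j\in B(z,r)$. Then $\mu(B(x_0,4r))\le q\le\epsilon_j$, so $\rho_{\epsilon_j}(x_0)\ge4r$ and $A_j$ occurs. Since $r_n\le r$, stationarity gives
$$c_{mn}(z)\le\mathbf E[K_m(z,x_0)K_n(z,x_j)]\le\mathbf E[K_m(z,x_0)1_{A_j}].$$
Thus the short terms contribute at most
$$\int K_m(z,y)g(y)\,d\mu(y)\le\mathcal Mg(z)\,p_m(z).$$
The last inequality holds because the sets $\{K_m(z,\cdot)>t\}$, $0<t<1$, are balls centred at $z$. By Lemma 7 and (G2), $\mathcal Mg$ is integrable.

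*Long terms, case (L).* Lemma 3(a) and (5) give $|c_{mn}(z)|\le C\theta^{|j|}$. So these terms contribute at most
$$C\sum_j\theta^{|j|}(q/\epsilon_j)^5\le Cq^5 .$$
By Lemma 1(a), the function
$$H(z)=\sum_{l\ge1}l^{-2}\frac{\mu(B(z,2^{-l}))}{\mu(B(z,\kappa2^{-l}/10))}$$
is integrable. If $2^{-l-1}<5r\le2^{-l}$ with $l\ge1$, then $q\le l^2H(z)p_m(z)$, while $q^4\le Cl^{-2}$ by Lemma 3(b). Hence $q^5\le CH(z)p_m(z)$. If $5r>1/2$, then $p_m(z)\ge1/C$. We may therefore take $G=\mathcal Mg+C(1+H)$ and $e_m'=0$.

*Long terms, case (I).* In $c_{mn}(z)$, let $1_{B(z,s)}$ be the indicator evaluated at the earlier time. Replace it by $h((s-d(z,\cdot))/\eta)$, where $\eta=\theta^{|j|/2}$. The new function is $\eta^{-1}$-Lipschitz, and it agrees with the old one unless $|d(z,\cdot)-s|\le\eta$. By (5) and (TA),
$$\int|c_{mn}|\,d\mu\le C\theta^{|j|}\eta^{-1}+C\eta^\beta\le C\theta^{\beta|j|/2}.$$
Applying (TA) with radius zero gives $q^2\le Cr^\beta$. Since also $q\le1$, every long term satisfies
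$$1\le(q/\epsilon_j)^{4k/\beta}\le C\xi_m\epsilon_j^{-4k/\beta}.$$
We may therefore take $G=\mathcal Mg$ and $e_m'=C\xi_m\sum_n\epsilon_{n-m}^{-4k/\beta}|c_{mn}|$. ∎

## 6. Proof of Theorem C

**Step 1: approximation.** Let $K_n^\pm$ be given by Lemma 5 with $\epsilon=10^{-2}n^{-3/\beta}$. Put $p_n^+(x)=\int K_n^+(x,y)\,d\mu(y)$. Then $\|K_n^\pm\|_\otimes$ and $\|p_n^+\|$ are at most $Cn^C$. Lemma 6 and (6), applied to $K_n^+-K_n^-$, give
$$\mu(p_n^+-p_n)\le Cn^{-3},\qquad\mathbf E\big[(K_n^+-K_n)(x_0,x_n)\big]\le Cn^{-3}.\tag{11}$$
Hence, almost surely,
$$\sum_n(p_n^+-p_n)(x_0)+\sum_n(K_n^+-K_n)(x_0,x_n)<\infty.\tag{12}$$

**Step 2: a change of time.** Since the main term depends on $x_0$, we stop the sum at a time depending on $x_0$. For integers $b\ge0$, define
$$\Psi_n=\sum_{i\le n}(p_i^++\xi_i),\qquad w_n^b=h(b-\Psi_n).$$
Then $\|w_n^b\|\le Cn^C$ uniformly in $b$. The increments of $\Psi_n$ lie in $[0,2]$. For $a<b$, the difference $w_n^b-w_n^a$ lies in $[0,1]$ and vanishes unless $a-1<\Psi_n<b$. Thus
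$$\sum_nw_n^b(p_n^++\xi_n)\le b,\qquad\sum_n(w_n^b-w_n^a)p_n^+\le b-a+3.\tag{13}$$

Put
$$Z_n(x,y)=K_n^+(x,y)-p_n^+(x),\qquad Y_b=\sum_nw_n^b(x_0)Z_n(x_0,x_n).$$
By (6) and (13), $\sum_n\mathbf E[w_n^b(x_0)K_n^+(x_0,x_n)]\le b+C$. So the series defining $Y_b$ converges absolutely almost surely. Note that $Y_0=0$.

**Step 3: second moments.** Fix integers $0\le a<b$ and write $w_n=w_n^b-w_n^a$. The kernel $w_n(x)Z_n(x,y)$ has $\otimes$-norm at most $Cn^C$ and has mean zero in $y$. Let
$$t_{mn}=\mathbf E\big[w_m(x_0)w_n(x_0)Z_m(x_0,x_m)Z_n(x_0,x_n)\big].$$

If $n>2m$, then (8) gives $|t_{mn}|\le Cn^C\theta^{n/2}$.

If $m\le n\le2m$, we use (7). The quantity $\mathbf E[Z_m(z,x_m)Z_n(z,x_n)]$ differs from $c_{mn}(z)$ by at most $(p_m^+-p_m)(z)+(p_n^+-p_n)(z)$. By (11),
$$t_{mn}=\int w_mw_nc_{mn}\,d\mu+O(m^C\theta^m+m^{-3}).$$

In both ranges the errors are summable over the pairs $(m,n)$. Apply Fatou's lemma to the partial sums of $Y_b-Y_a$, and assign each pair to an index with the larger radius. This gives
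$$\mathbf E(Y_b-Y_a)^2\le C+2\int\sum_mw_me_m\,d\mu\le V(b)-V(a),\tag{14}$$
where
$$V(b)=Cb+2\int\sum_mw_m^be_m\,d\mu .$$

We claim that $V(b)=O(b)$. By (13), $\int G\sum_m w_m^bp_m\,d\mu\le b\,\mu(G)$. Moreover, $w_m^b$ vanishes identically unless $\sum_{i\le m}\xi_i<b$, so $\sum_m\int w_m^be_m'\,d\mu\le Cb$. The claim follows from Lemma 8.

**Step 4: an almost sure bound.** For $s\geq1$, let $D_s$ be the sum of $(Y_b-Y_a)^2$ over all dyadic intervals $(a,b]\subset(0,2^s]$ of length at least one. By (14),
$$\mathbf ED_s\le(s+1)V(2^s)\le Cs2^s.$$
Markov's inequality and the Borel–Cantelli lemma give $D_s=O(s^{2+\delta}2^s)$ almost surely.

For $b\le2^s$, the interval $(0,b]$ is a disjoint union of at most $s+1$ of these intervals. Hence $Y_b^2\le(s+1)D_s$, and almost surely
$$Y_b=O(\Delta_\delta(b)).\tag{15}$$

**Step 5: removing the weights.** Given $N$, let $a=\lfloor\Psi_N(x_0)\rfloor$. Then $w_n^a(x_0)\le1_{\{n\le N\}}\le w_n^{a+2}(x_0)$ for all $n$. Since $K_n^+$ and $p_n^+$ are non-negative, (13) gives
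$$Y_a-5\le\sum_{n\le N}\big(K_n^+(x_0,x_n)-p_n^+(x_0)\big)\le Y_{a+2}+5 .$$
By (G3), almost surely $\xi_n=O(p_n(x_0))$. Together with (12), this gives $\Psi_N(x_0)=O(1+\Phi_N(x_0))$. The theorem now follows from (12) and (15). ∎

## 7. Proof of Theorem B

**The dichotomy.** Let $D=\{x:\sum\mu(B(x,r_n))=\infty\}$. Almost surely, $x_0$ is the image of $x_1$ under a local holomorphic branch of $F^\dagger$. So there is $L$, depending on $(x_0,x_1)$, such that
$$\Lambda1_{B(x_0,Lr)}\ge d_t^{-1}1_{B(x_1,r)}$$
for small $r$. Invariance gives $\mu(B(x_0,Lr))\ge d_t^{-1}\mu(B(x_1,r))$. After increasing $L$, this last inequality holds for all $r$.

By Lemma 1(b), $1_D(x_1)\le1_D(x_0)$ almost surely. Stationarity forces equality, so $\Lambda1_D=1_D$ almost everywhere. On the other hand, $\Lambda$ is a contraction of $L^1(\mu)$, and Lipschitz functions are dense in that space. Thus Lemma 2 implies $\Lambda^n1_D\to\mu(D)$ in $L^1(\mu)$. Hence $\mu(D)\in\{0,1\}$.

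By Lemma 1(b), the same alternative holds for every sequence $(cr_n)$. Countably many values of $c$ suffice, so it is enough to prove (a) and (b) for $c=1$. We use the cut-off $\chi(t)=h(2-2t)$, which satisfies (L).

**Convergence.** Apply Theorem C with radii $2r_n$. The main term is almost surely bounded, and every $n$ with $d(x_0,x_n)<r_n$ contributes $1$ to the sum. This proves (a).

**Divergence.** We may assume $r_n\to0$. Indeed, suppose $r_{n_l}\ge s>0$ along a subsequence. Replace $r_{n_l}$ by $sl^{-1/(2k)}$ and all other radii by $0$. This decreases the radii and preserves divergence, by (G3).

We use the notation of Section 6. Since $p_n(x)\ge\mu(B(x,r_n/2))$, we have $\Psi_n(x_0)\to\infty$ almost surely. Therefore
$$\sum_nw_n^b(x_0)\big(p_n^+(x_0)+\xi_n\big)\ge b-3.$$
As $\xi_n=O(p_n^+(x_0))$ and $Y_b=o(b)$, it follows that almost surely
$$\liminf_{b\to\infty}\frac1b\sum_nw_n^b(x_0)K_n^+(x_0,x_n)>0.\tag{16}$$

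Define
$$W_b=\frac1b\sum_nw_n^b(x_0)K_n^+(x_0,x_n)1_{X\setminus E}(x_n),\qquad W=\liminf_bW_b.$$
On the event that $x_n\in E\cap B(x_0,r_n)$ for only finitely many $n$, (12) and (16) give $W>0$ almost surely. It remains to show that $W=0$ almost surely on $\{x_0\in E\}$.

Let $u\ge0$ be Lipschitz. By (6) and (11),
$$\mathbf E[u(x_0)W_b]=\int u\,Q_b\,d\mu+O(\|u\|/b),\qquad Q_b(z)=\frac1b\sum_nw_n^b(z)\int_{X\setminus E}K_n(z,y)\,d\mu(y).$$
By (13), $0\le Q_b\le1$. For almost every $z\in E$, (G1) shows that the last integral is $o(p_n(z))$ as $n\to\infty$. Hence $Q_b(z)\to0$ for such $z$, again by (13). Fatou's lemma and dominated convergence give
$$\mathbf E[u(x_0)W]\le\int_{X\setminus E}u\,d\mu .$$
Since $u$ is arbitrary, the measure $A\mapsto\mathbf E[1_A(x_0)W]$ is dominated by $\mu|_{X\setminus E}$. It therefore vanishes on $E$. Together with Theorem A(a), this proves (b). ∎

## 8. Proof of Theorem D

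Let $f_i$ be the generators. Then
$$d_{k-1}=\sum_i(\deg f_i)^{k-1}<\sum_i(\deg f_i)^k=d_t,$$
so (DS) holds. By Theorem C, it suffices to prove (TA). When evaluating absolute values, we represent points of $\mathbb{CP}^k$ by unit vectors.

**Step 1: sublevel sets.** We claim that there is $\gamma>0$ such that
$$\mu\{|R|\le t\}\le Ct^\gamma\tag{17}$$
for every homogeneous polynomial $R$ of degree $k+1$ with $\max|R|=1$. For a single map, this follows from [DNS].

Let $0<t<1$, and put $\psi=\log(|R|^2/t^2)$ and $\phi=h(1-\psi)$. In homogeneous coordinates, let $\omega_0=i\partial\bar\partial\log|x|^2$ and
$$T=i\partial\bar\partial\log\big(|R(x)|^2+t^2|x|^{2k+2}\big).$$
This is a smooth closed form cohomologous to $(k+1)\omega_0$. Off $\{R=0\}$,
$$T=\frac{(k+1)\,\omega_0}{1+e^\psi}+\frac{e^\psi}{(1+e^\psi)^2}\,i\partial\psi\wedge\bar\partial\psi .$$
Thus $i\partial\phi\wedge\bar\partial\phi\le CT$, and $[\phi]\le C$.

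The standard volume estimate for sublevel sets of normalized polynomials of fixed degree gives $\lambda(\phi)\le Ct^\alpha$ for some $\alpha=\alpha(k)>0$. Since the $f_i$ are holomorphic, $d_t^{-1}\sum f_i^*\lambda\le L\lambda$ for some $L>1$. Hence $\lambda(\Lambda^n\phi)\le L^n\lambda(\phi)$. By Lemma 2,
$$\mu\{|R|\le t\}\le\mu(\phi)\le CL^nt^\alpha+C\theta^n .$$
Choosing $n$ so that $L^n$ is comparable to $t^{-\alpha/2}$ proves (17).

**Step 2: several variables.** Let $Q\not\equiv0$ be a polynomial in $l$ vector variables, homogeneous of degree $k+1$ in each variable or in its conjugate. Then
$$\mu^{\otimes l}\{|Q|\le t\}\le C_Qt^{\gamma_Q}\tag{18}$$
for some $\gamma_Q>0$.

We prove this by induction on $l$, the case $l=1$ being (17). Expand $Q$ in its last variable, and choose a coefficient $Q_1\not\equiv0$. The induction hypothesis controls the set $\{|Q_1|\le t^{1/2}\}$. Outside this set, the polynomial in the last variable has maximum modulus at least $t^{1/2}/C$. Applying (17) to it, or to its conjugate, bounds the measure of its $t$-sublevel set by $Ct^{\gamma/2}$. Fubini's theorem gives (18).

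**Step 3: a determinant identity.** The quantity $|\langle x,y\rangle|^2$ is the squared cosine of a fixed multiple of $d(x,y)$. So it suffices to bound, uniformly in $c\in[0,1]$, the measure of
$$S=\big\{(x,y):\big||\langle x,y\rangle|^2-c\big|\le\eta\big\},\qquad0<\eta\le1 .$$

Put $s=k+2$. For vectors $u_1,\dots,u_s,v_1,\dots,v_s\in\mathbb C^{k+1}$, let $M_{ij}=\langle u_i,v_j\rangle$ and
$$P=\sum_{\tau\in\mathfrak S_s}\operatorname{sgn}(\tau)\prod_i\prod_{j\ne\tau(i)}M_{ij}.$$
This polynomial is homogeneous of degree $k+1$ in each $u_i$ and in each $\bar v_j$. Where no $M_{ij}$ vanishes, it equals $\det(1/M_{ij})\prod_{i,j}M_{ij}$. It is not identically zero: the vectors $u_i=(1,i,0,\dots,0)$ and $v_j=(j,1,0,\dots,0)$, with integers $1\le i,j\le s$, give the non-zero Cauchy determinant $\det(1/(i+j))$.

Now suppose the vectors are unit vectors and $(u_i,v_j)\in S$ for all $i,j$. The matrix $M$ has rank at most $k+1<s$. Therefore
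$$0=\det(\overline M)\prod_{i,j}M_{ij}=\sum_\tau\operatorname{sgn}(\tau)\prod_i\Big(|M_{i\tau(i)}|^2\prod_{j\ne\tau(i)}M_{ij}\Big)=c^sP+O(\eta).$$
Since $|M_{ij}|\le1$ and $s(s-1)\ge2s$, we also have
$$|P|\le s!\,(c+\eta)^s\le C(c^s+\eta).$$
Multiplying by $|P|$ gives $|P|^2\le C(c^s|P|+\eta|P|)\le C\eta$.

**Step 4: conclusion.** Two applications of Jensen's inequality give
$$\begin{aligned}
\mu^{\otimes2s}\{(u_i,v_j)\in S\text{ for all }i,j\}
&=\int\Big(\int\prod_i1_S(u_i,v)\,d\mu(v)\Big)^sd\mu^{\otimes s}(u)\\
&\ge\Big(\int\mu\{u:(u,v)\in S\}^s\,d\mu(v)\Big)^s\\
&\ge(\mu\otimes\mu)(S)^{s^2}.
\end{aligned}$$
By Step 3 and (18), the left side is at most $C\eta^{\gamma_P/2}$. The polynomial $P$ does not depend on $c$. Hence (TA) holds with $\beta=\min(1,\gamma_P/(2s^2))$. ∎
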